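\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}

\title{A short proof of the polynomial removal lemma\\ for ordered matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gishboliner and \v{S}imi\'c showed that ordered matchings, in graphs and in uniform hypergraphs, have a removal lemma with polynomial bounds. We give a one-page proof, which uses one partition of the vertex set, one round of deletions and no induction. We also show that, already for graphs, the degree of the polynomial must in general be quadratic in the size of the matching. This answers a question from their paper.
\end{abstract}

\section{Introduction}

An $s$-uniform hypergraph $G$ on $n$ vertices is \emph{$\varepsilon$-far from being $H$-free} if it still contains a copy of $H$ whenever fewer than $\varepsilon n^s$ of its edges are deleted. The removal lemma, which goes back to Ruzsa and Szemer\'edi \cite{RS}, says that a graph with this property has at least $\delta n^{|V(H)|}$ copies of $H$, for some $\delta>0$ depending only on $H$ and $\varepsilon$. The general proofs give very small values of $\delta$ (see \cite{Fox}), and much work has gone into deciding when $\delta$ can be polynomial in $\varepsilon$. For instance, Alon \cite{Alon} showed that for graphs this happens exactly when $H$ is bipartite. We refer to \cite{survey} for a survey.

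This note concerns \emph{ordered} graphs and hypergraphs, whose vertex sets are linearly ordered. A \emph{copy} of $H$ in $G$ is now a strictly increasing map $V(H)\to V(G)$ which sends edges to edges. The removal lemma for ordered graphs is due to Alon, Ben-Eliezer and Fischer \cite{ABF}, and Towsner \cite{Towsner} extended it to ordered hypergraphs. Gishboliner and Tomon \cite{GT} proposed a characterization of the ordered graphs with polynomial bounds, and reduced it to the conjecture that all ordered forests have such bounds. Gishboliner and \v{S}imi\'c \cite{GS} settled the case of matchings, in every uniformity. As in their paper, a \emph{matching} is a hypergraph in which each vertex lies in exactly one edge.

\begin{theorem}[\cite{GS}]\label{thm:main}
For each $t\geq 2$ there is a constant $C=C(t)$ with the following property. Suppose that $2\leq s\leq t$, that $H$ is an ordered $s$-uniform matching with $t$ vertices, and that $\varepsilon>0$. Then every ordered $s$-uniform hypergraph $G$ on $n$ vertices which is $\varepsilon$-far from being $H$-free has at least $(\varepsilon/C)^C n^t$ copies of $H$.
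\end{theorem}

The proof in \cite{GS}, which is the only one we know of, splits the vertex set into $1/\varepsilon$ intervals and equips each of them with $t$ nested partitions. It cleans the hypergraph in $1/\varepsilon$ successive rounds, and then builds copies of $H$ by an induction which runs through these rounds backwards. Our aim is to give a direct proof. Nothing is lost in the exponent of $\varepsilon$: we get $t^2+t/s$, where \cite{GS} gets $t^2+t$. In Section~\ref{sec:remarks} we show that a quadratic exponent is necessary.

The idea is to translate whole edges. Split the vertex set into short intervals, and consider a copy of $H$ whose edges all lie in dense $s$-tuples of intervals. If its vertices are in distinct intervals, then we immediately get many copies. To separate the vertices, we move the $i$th one to the right by $r k^{i-1}$ intervals, where $1\leq r<k$ depends only on the edge containing it. These shifts increase with $i$ however the values of $r$ are chosen, so each edge may choose its own $r$ so as to land in a dense tuple again. The use of geometrically separated scales for different vertices comes from \cite{GS}. The count showing that a suitable $r$ nearly always exists (Claim~\ref{claim:return}) is the usual proof of the Poincar\'e recurrence theorem, and discarding sparse tuples is a standard step in proofs of removal lemmas.

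\section{Proof of Theorem \ref{thm:main}}

Let $V(H)=[t]$ and $V(G)=[n]$ with their natural orders, and note that $\varepsilon\leq 1$. Put
\[
m:=e(H)=t/s,\qquad k:=\lceil 2m4^s/\varepsilon\rceil,\qquad N:=k^t.
\]
We will find at least $(\varepsilon/2)^m(n/N)^t$ copies of $H$ in $G$. If $n<N$ then one copy is enough, so assume that $n\geq N$.

Split $[n]$ into intervals $I_1,\dots,I_N$, numbered from left to right, each of size at most $2n/N$. The \emph{type} of an edge $\{x_1<\dots<x_s\}$ of $G$ is the vector $(a_1,\dots,a_s)\in[N]^s$ with $x_j\in I_{a_j}$ for all $j$. Let $R\subseteq[N]^s$ be the set of types which have at least $\frac{\varepsilon}{2}(n/N)^s$ edges. For each edge $e=\{i_1<\dots<i_s\}$ of $H$, define
\[
v_e:=(k^{i_1-1},\dots,k^{i_s-1}),\qquad
D_e:=\{a\in R:\ a+rv_e\notin R\text{ for all }r=1,\dots,k-1\}.
\]

\begin{claim}\label{claim:return}
$|D_e|\leq (2N)^s/k$.
\end{claim}
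\begin{proof}
The $k$ translates $D_e+rv_e$, $0\leq r<k$, lie in $[2N]^s$. They are pairwise disjoint: if $a+rv_e=a'+r'v_e$ with $a,a'\in D_e$ and $r>r'$, then $a+(r-r')v_e=a'\in R$, contrary to $a\in D_e$.
\end{proof}

Delete every edge of $G$ whose type lies outside $R$ or in one of the $m$ sets $D_e$. The number of deleted edges is less than
\[
N^s\cdot\frac{\varepsilon}{2}\Big(\frac nN\Big)^s+m\cdot\frac{(2N)^s}{k}\cdot\Big(\frac{2n}{N}\Big)^s
=\Big(\frac{\varepsilon}{2}+\frac{m4^s}{k}\Big)n^s\leq\varepsilon n^s,
\]
so some copy of $H$ survives. Say that its $i$th vertex lies in $I_{a_i}$, so that $a_1\leq\dots\leq a_t$.

For each $e\in E(H)$ we have $(a_i)_{i\in e}\in R\setminus D_e$, and hence $(a_i)_{i\in e}+r_ev_e\in R$ for some $1\leq r_e<k$. For $i\in[t]$, set $b_i:=a_i+r_ek^{i-1}$, where $e$ is the unique edge of $H$ containing $i$. Then $(b_i)_{i\in e}\in R$ for every $e\in E(H)$, and in particular all $b_i$ lie in $[N]$. Moreover, for $1\leq i<t$,
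\[
b_i<a_i+k^i\leq a_{i+1}+k^i\leq b_{i+1}.
\]

Now choose, for each $e\in E(H)$, any edge of the original hypergraph $G$ of type $(b_i)_{i\in e}$. Since $b_1<\dots<b_t$, the chosen edges form a copy of $H$, with $i$th vertex in $I_{b_i}$. Different choices give different copies. By the definition of $R$, and as $k\leq 3m4^s/\varepsilon$, the number of copies is at least
\begin{equation}\label{eq:count}
\Big(\frac{\varepsilon}{2}\Big)^m\Big(\frac nN\Big)^t\geq\Big(\frac{\varepsilon}{3m4^s}\Big)^{t^2+m}n^t.
\end{equation}
Thus the theorem holds with $C=3t4^t$. \qed

\section{Concluding remarks}\label{sec:remarks}

The bound \eqref{eq:count} also recovers the estimate $C(t)=O(t^2)$ of \cite{GS}. Indeed, $\varepsilon n^s\leq e(G)$ gives $\varepsilon\leq 1/s!\leq 11/4^s$, so $\varepsilon/(3m4^s)\geq(\varepsilon/(6t))^2$, and one can take $C=3t^2$.

Gishboliner and \v{S}imi\'c \cite[Section 3]{GS} noted that random hypergraphs give $C(t)\geq t/s$, and raised the question of whether $C(t)=O(t)$ is possible. The following construction shows that it is not.

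\begin{proposition}\label{prop:lower}
Let $p\geq2$ and $t=6p-2$. There are an ordered $2$-uniform matching $H$ on $t$ vertices and a constant $c=c(p)>0$ with the following property. For every integer $k\geq2$ and infinitely many $n$, some ordered graph on $n$ vertices is $(c/k)$-far from being $H$-free and has at most $k^{-p^2}n^t$ copies of $H$.
\end{proposition}

Letting $k\to\infty$, we see that $C(t)\geq p^2>t^2/36$ for these values of $t$.

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Let $H$ have vertices
\begin{align*}
&x_1<\dots<x_p<x'_p<\dots<x'_1\\
&\qquad<y'_1<y_1<u_1<w_1<\dots<y'_{p-1}<y_{p-1}<u_{p-1}<w_{p-1}<y'_p<y_p,
\end{align*}
and edges $x_jy_j$, $x'_jy'_j$ for $j\in[p]$ and $u_jw_j$ for $j\in[p-1]$. Let $q\geq 2pk^p$ be a multiple of $k^p$, and let $n=(3p-1)q$. The vertex set of our graph $G$ consists of intervals
\[
X<Y_1<U_1<W_1<\dots<Y_{p-1}<U_{p-1}<W_{p-1}<Y_p,
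\]
each of size $q$. Split $X$ into $k^p$ equal subintervals, labeled by the strings in $[k]^p$ in lexicographic order. Split each $Y_j$ into $k$ equal subintervals, labeled $1,\dots,k$ in order. Every vertex of these sets inherits the label of its subinterval. Join $x\in X$ to $y\in Y_j$ if the $j$th digit of the label of $x$ equals the label of $y$, and join all of $U_j$ to all of $W_j$. There are no other edges.

We first show that $G$ is far from being $H$-free. Choose $\sigma\in[k]^p$ uniformly at random. Then choose, uniformly and independently, a set of $2p$ vertices of $X$ with label $\sigma$, a set of two vertices of each $Y_j$ with label $\sigma_j$, and one vertex of each $U_j$ and each $W_j$. The chosen vertices always carry a copy of $H$. A given edge of $G$ belongs to this copy with probability at most $(2p/q)(2k/q)$ if it meets $X$, and with probability $1/q^2$ otherwise. Hence a set of edges meeting all copies of $H$ has size at least $q^2/(4pk)=cn^2/k$, where $c:=1/(4p(3p-1)^2)$.

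Next, consider any copy of $H$ in $G$, and give its vertices the same names as in $H$. Left endpoints of edges of $G$ lie in $X$ or in some $U_i$, while right endpoints lie in some $Y_i$ or $W_i$. So $y_1$ lies to the right of $X$, and therefore each edge $u_jw_j$ joins $U_i$ to $W_i$ for some $i\in[p-1]$. As $w_j<u_{j+1}$, this index $i$ strictly increases with $j$, and so $u_j\in U_j$ and $w_j\in W_j$ for all $j$. Now $y_1<u_1$ forces $y_1\in Y_1$, so all $x_j,x'_j$ lie in $X$. Their neighbors $y_j,y'_j$ then lie in $Y_1\cup\dots\cup Y_p$, and their positions relative to $u_1,\dots,u_{p-1}$ show that $y_j,y'_j\in Y_j$.

We claim that the labels of $x_j$ and $x'_j$ agree in the first $j$ digits. They agree in the first $j-1$ digits: this is vacuous for $j=1$, and for $j>1$ it follows by induction, because $x_{j-1}<x_j<x'_j<x'_{j-1}$. Since $x_j<x'_j$, the $j$th digit of $x_j$ is then at most that of $x'_j$. But these two digits are the labels of $y_j$ and $y'_j$, so $y'_j<y_j$ gives the opposite inequality. This proves the claim.

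Finally, we count the copies by choosing $x_1,x'_1,\dots,x_p,x'_p$ in turn. When we reach $x_j$, its first $j-1$ digits are already determined, and when we reach $x'_j$, its first $j$ digits are. So there are at most $q^2/k^{2j-1}$ choices for this pair. Each remaining vertex has at most $n$ choices. As $\sum_{j=1}^p(2j-1)=p^2$, there are at most $k^{-p^2}n^t$ copies of $H$.
\end{proof}

The proof of Theorem~\ref{thm:main} depends on the edges of $H$ being disjoint, since this is what lets each edge choose its own shift. It does not extend as it stands to the conjecture of \cite{GT} on general ordered forests.

\end{document}
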